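# Normal Form of the NLS Equation by Averaging

Claude

*Autonomous unpublished manuscript*

In this note we construct global Birkhoff coordinates for the defocusing NLS equation on the circle from its action variables alone. The actions come from the Zakharov–Shabat operator

$$
L(\varphi)=iR\frac{d}{dt}+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix},
\qquad R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$

with potential $\varphi$ in $L^2_c=L^2(\mathbb R/\mathbb Z,\mathbb C^2)$. The phase space is the real subspace $L^2_r=\{\varphi_2=\bar\varphi_1\}$, and $H^m_r\subset L^2_r$ are its Sobolev spaces.

Write $dF(h)=\int_0^1(\partial_1F\,h_1+\partial_2F\,h_2)\,dt$. The symplectic form, Hamiltonian vector fields and Poisson bracket are

$$
\omega(h,g)=-i\int_0^1(h_1g_2-h_2g_1)\,dt,\qquad
X_F=(i\partial_2F,-i\partial_1F),\qquad \{F,G\}=dF(X_G),
$$

so that $dF=\omega(X_F,\cdot)$. The mass and the NLS Hamiltonian are

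$$
H_\tau=\int_0^1\varphi_1\varphi_2\,dt,\qquad
H_{\rm NLS}=\int_0^1(\varphi_1'\varphi_2'+\varphi_1^2\varphi_2^2)\,dt .
$$

Let $h^m_r$ be the space of real sequences $(x_n,y_n)_{n\in\mathbb Z}$ with $\sum(1+|n|)^{2m}(x_n^2+y_n^2)<\infty$, and let $\ell^2_r=h^0_r$. The Fourier transform is the isometry $\mathcal F\colon L^2_r\to\ell^2_r$ given by

$$
\mathcal F\varphi=\Big(-\frac{u_n+v_n}{\sqrt2},\ \frac{u_n-v_n}{\sqrt2\,i}\Big)_{n\in\mathbb Z},\qquad
u_n=\int_0^1\varphi_1e^{2\pi int}dt,\quad v_n=\int_0^1\varphi_2e^{-2\pi int}dt .
$$

Let $U_{\rho,\varepsilon}$ be the open complex $\varepsilon$-neighbourhood of the real ball $\|\varphi\|\le\rho$. We call a map on $L^2_r$, or a family of such maps, *uniformly analytic* if for every $\rho$ there are $\varepsilon>0$ and $C$ such that every member extends analytically to $U_{\rho,\varepsilon}$ with bound $C$. The same term applies on $\ell^2_r$. The discriminant $\Delta$ and the actions $I_n$ are recalled in sections 1 and 2.

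**Main Theorem.** *There is a real analytic diffeomorphism $\Omega=(x_n,y_n)_{n\in\mathbb Z}$ of $L^2_r$ onto $\ell^2_r$ with the following properties.*

1. *$\Omega$ and $\Omega^{-1}$ are uniformly analytic, and in particular extend analytically to complex neighbourhoods of $L^2_r$ and $\ell^2_r$. Moreover, $d_0\Omega=\mathcal F$.*
2. *$\{x_m,x_n\}=\{y_m,y_n\}=0$ and $\{x_m,y_n\}=\delta_{mn}$.*
3. *$I_n=(x_n^2+y_n^2)/2$ and $\sum_nI_n=H_\tau$. Each isospectral set $\{\varphi:\Delta(\cdot,\varphi)=\Delta(\cdot,\varphi_0)\}$ is mapped onto the torus $\{x_n^2+y_n^2=2I_n(\varphi_0),\ n\in\mathbb Z\}$.*
4. *For every integer $m\ge1$, $\Omega$ restricts to a real analytic diffeomorphism of $H^m_r$ onto $h^m_r$.*
5. *On $h^1_r$, $H_{\rm NLS}\circ\Omega^{-1}$ is a real analytic function of the actions alone.*

Apart from the uniformity on balls, statements 1–3 are the theorem of Grébert, Kappeler & Pöschel [GKP], which builds on McKean & Vaninsky [MV]. With 4 and 5 it is the form given by Grébert & Kappeler [GK], as restated in [KST, Theorem 2.1]. Those proofs construct normalized differentials on a curve of infinite genus and define angles by Abel sums over the Dirichlet spectrum. They then continue the coordinates across collapsed gaps, compute their brackets, and prove local and global invertibility.

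None of these steps occurs here. We show that the actions are summable on $U_{\rho,\varepsilon}$ and generate commuting $2\pi$-periodic flows. An average over these flows then gives a Hamiltonian whose time-one map is $\Omega^{-1}\circ\mathcal F$. Such a map is automatically a canonical diffeomorphism. Beyond textbook analysis, recalled in the appendix, no result is quoted. The Abel sums for the angles are neither used nor rederived, but a uniqueness statement in section 8 shows that the resulting map is the one of [GKP].

The closest earlier work is that of Kuksin & Perelman [KP], who follow Eliasson [E] in combining averaging with Moser's deformation method [Mo]. Maspero [Ma] applied their theorem to NLS. These results hold near the origin, and they start from a non-canonical coordinate system that spectral theory must supply first. In finite dimensions, Karshon & Tolman [KT, Proposition 2.8] linearize Hamiltonian torus actions globally by contracting to a fixed point. The view of normal forms as linearized torus actions is surveyed by Zung [Z].

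# I. Actions

This chapter contains all the spectral theory we need. Sections 1 and 2 are classical material, included with proofs. The two essential results are Theorems 3.1 and 4.2.

## 1. Fundamental Solution

The equation $Lf=\lambda f$ is equivalent to

$$
f'=Af,\qquad A=-i\lambda R+\tilde\varphi,\qquad
\tilde\varphi=\begin{pmatrix}0&i\varphi_1\\-i\varphi_2&0\end{pmatrix}.
$$

Let $M(t)=M(t,\lambda,\varphi)$, $0\le t\le1$, be its fundamental solution, and let $E(t)=e^{-i\lambda tR}$. Iterating $M(t)=E(t)+\int_0^tE(t-s)\tilde\varphi(s)M(s)\,ds$ shows that $M$ is analytic in $(\lambda,\varphi)\in\mathbb C\times L^2_c$, with

$$
|M(t)|\le e^{|\operatorname{Im}\lambda|+\|\varphi\|}. \tag{1}
$$

As $A$ is traceless, $\det M=1$. The variation of $M$ with respect to $\lambda$ or $\varphi$ is

$$
dM(t)=M(t)\int_0^tM^{-1}(dA)M\,ds. \tag{2}
$$

We denote the entries of $M(t)$, row by row, by $m_1(t),\dots,m_4(t)$, and write $m_j=m_j(1)$. The *discriminant* is $\Delta=m_1+m_4$.

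**Lemma 1.1.** (i) *For every $\rho>0$ there is a constant $C$ such that for all complex $\varphi$ with $\|\varphi\|\le\rho$,*

$$
\sum_{n\in\mathbb Z}\ \sup_{|\lambda-n\pi|\le\rho}|m_2m_3|\le C .
$$

(ii) *$E^{-1}M\to1$ uniformly in $t$ as $\lambda\to\pm\infty$ along the real axis.*

(iii) *At $\lambda=n\pi$ one has $m_2m_3=u_nv_n+O(\|\varphi\|^3)$.*

*Proof.* The matrix $Y=E^{-1}M$ satisfies $Y-1=K+\int_0^t\Theta\,(Y-1)\,ds$, where

$$
\Theta(t)=\begin{pmatrix}0&i\varphi_1e^{2i\lambda t}\\-i\varphi_2e^{-2i\lambda t}&0\end{pmatrix},
\qquad K(t)=\int_0^t\Theta\,ds .
$$

For $|\operatorname{Im}\lambda|\le2\rho$, the inequalities of Gronwall and Cauchy–Schwarz give

$$
|Y(t)-1|^2\le C\Big(|K(t)|^2+\int_0^1|K|^2\,ds\Big).
$$

For $\lambda=n\pi+z$, the entries of $K(t)$ are, up to factors $\pm i$, Fourier coefficients of the functions $\mathbb 1_{[0,t]}(s)\varphi_j(s)e^{\pm2izs}$. Bessel's inequality thus yields $\sum_n|Y(1,n\pi+z)-1|^2\le C$ for $|z|=2\rho$. Since $m_2m_3=Y_{12}(1)Y_{21}(1)$, Cauchy's formula on this circle gives (i).

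For real $\lambda\to\pm\infty$ we have $K\to0$ by the Riemann–Lebesgue lemma, uniformly in $t$ by equicontinuity. This gives (ii). Finally, $Y=1+K+O(\|\varphi\|^2)$ gives (iii). ∎

By a *symmetry* we mean a phase rotation, a translation, or the reversal. These send $\varphi$ to

$$
(e^{is}\varphi_1,e^{-is}\varphi_2),\qquad \varphi(\cdot+s),\qquad
\varphi^\sharp(t)=(\varphi_2(-t),\varphi_1(-t)),
$$

respectively. They are linear isometries of $L^2_r$. The first two preserve $\omega$, and the third changes its sign. The phase rotations form the flow of $H_\tau$.

**Lemma 1.2.** *The discriminant is invariant under all symmetries.*

*Proof.* A phase rotation conjugates $M(1)$ by $e^{isR/2}$, and a translation by $s\in[0,1]$ conjugates it by $M(s)$. The fundamental solution of $\varphi^\sharp$ is $R\,(M(1)M(1-t)^{-1})^{\mathsf T}R$, as one sees by differentiating. Hence $M(1,\lambda,\varphi^\sharp)=RM(1,\lambda,\varphi)^{\mathsf T}R$. ∎

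## 2. Potentials of Real Type

In this section $\varphi\in L^2_r$.

**Lemma 2.1.** *For non-real $\lambda$, the matrix $M(1)$ has an eigenvalue of modulus at least $e^{|\operatorname{Im}\lambda|}$. In particular, $\Delta(\lambda)\notin[-2,2]$.*

*Proof.* As $\det M=1$, there is a solution $f\ne0$ with $f(1)=\eta f(0)$ and $|\eta|\ge1$. Put $y=\operatorname{Im}\lambda$ and $q=(\operatorname{sgn}y)(|f_1|^2-|f_2|^2)$. The differential equation gives $q'=2|y|\,|f|^2$. Thus $(|\eta|^2-1)q(0)=q(1)-q(0)>0$, so $q(0)>0$. Now $q'\ge2|y|q$ implies $|\eta|^2\ge e^{2|y|}$. ∎

We use the roots of $\Delta$ to separate the spectral gaps.

**Lemma 2.2.** *The roots of $\Delta$ form a strictly increasing real sequence $(\kappa_n)_{n\in\mathbb Z}$. Each $\kappa_n$ is continuous in $\varphi$. The difference $\kappa_n-(n+\frac12)\pi$ is bounded in modulus by $\|\varphi\|$ and tends to zero as $|n|\to\infty$. Moreover, on the real axis $\Delta$ is real and $|m_1|=|m_4|\ge1$.*

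*Proof.* The roots are real by Lemma 2.1, so let $\lambda$ be real. The form of $A$ gives $m_4(t)=\overline{m_1(t)}$ and $m_3(t)=\overline{m_2(t)}$, whence $|m_1(t)|^2=1+|m_2(t)|^2$. Write $m_1(t)=|m_1(t)|e^{-i\vartheta(t)}$ with $\vartheta$ continuous and $\vartheta(0)=0$. Then

$$
\Delta=2|m_1|\cos\vartheta(1),\qquad
\vartheta'(t)=\lambda-\operatorname{Re}\frac{\varphi_1(t)m_3(t)}{m_1(t)} .
$$

Hence $|\vartheta(1)-\lambda|\le\|\varphi\|$. By Lemma 1.1(ii), $\vartheta(1)-\lambda\to0$ as $\lambda\to\pm\infty$.

By (2), $\partial_\lambda m_1=-i(pm_1-qm_2)$ with

$$
p=\int_0^1(|m_1(t)|^2+|m_2(t)|^2)\,dt,\qquad q=2\int_0^1m_1(t)\overline{m_2(t)}\,dt .
$$

As $|q|<p$, we get $\partial_\lambda\vartheta(1)=p-\operatorname{Re}(qm_2/m_1)>0$. All claims follow if we define $\kappa_n$ by $\vartheta(1)=(n+\frac12)\pi$. ∎

The $n$-th *gap* and the $n$-th *action* are

$$
G_n=\{\lambda\in(\kappa_{n-1},\kappa_n):|\Delta(\lambda)|\ge2\},\qquad
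I_n=\frac2\pi\int_{G_n}\operatorname{arcosh}\frac{|\Delta(\lambda)|}2\,d\lambda .
$$

The numbering of the $\kappa_n$ is fixed by their asymptotics. So $\Delta$ determines every $I_n$, and the actions are invariant under all symmetries.

To write them as contour integrals we use the *quasi-momentum* $k$, for which see [MO, Ko]. By Lemma 2.1 there is an analytic function $k$ on the upper half plane, unique up to a constant in $2\pi\mathbb Z$, with

$$
2\cos k=\Delta,\qquad \operatorname{Im}k\ge\operatorname{Im}\lambda .
$$

Near a real point with $|\Delta|<2$ it is a branch of $\arccos(\Delta/2)$, so it continues analytically and is real on the axis. By the reflection $k(\bar\lambda)=\overline{k(\lambda)}$ it extends to a single-valued analytic function on $\mathbb C\setminus\bigcup_nG_n$.

Let $\Gamma_n$ be the counterclockwise boundary of the rectangle with corners $\kappa_{n-1}\pm i\delta$ and $\kappa_n\pm i\delta$. Then

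$$
I_n=\frac i\pi\oint_{\Gamma_n}k\,d\lambda . \tag{3}
$$

Indeed, the right side does not depend on $\delta>0$. As $\delta\to0$ it tends to $\frac2\pi\int_{\kappa_{n-1}}^{\kappa_n}\operatorname{Im}k(\lambda+i0)\,d\lambda$. Here $\operatorname{Im}k$ is the logarithm of the spectral radius of $M(1)$, which is continuous up to the axis. It equals $\operatorname{arcosh}(|\Delta|/2)$ on the gaps and vanishes between them.

*Remark.* Integrating (3) by parts gives $I_n=\frac1\pi\oint_{\Gamma_n}\lambda\,\partial_\lambda\Delta/\sqrt{\Delta^2-4}\;d\lambda$, where the root is $-2i\sin k$. This is the definition used in [GKP]. It goes back to Flaschka & McLaughlin [FM].

## 3. Summability

**Theorem 3.1.** *For every $\rho$ there are $\varepsilon>0$ and $C$ such that all $I_n$ extend analytically to $U_{\rho,\varepsilon}$ and satisfy $\sum_n|I_n|\le C$ there. At the origin, $I_n=u_nv_n+O(\|\varphi\|^3)$.*

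*Proof.* Fix $\varphi_0\in L^2_r$ with $\|\varphi_0\|\le\rho$. The constants $\delta,\varepsilon,c,C$ below depend only on $\rho$.

*The contours.* By (1) and Cauchy's estimate, $M(1)$ and its first derivatives are bounded for $|\operatorname{Im}\lambda|\le1$ and $\|\varphi\|\le\rho+1$. So there is $0<\delta\le\frac12$ such that

$$
|m_j(\lambda,\varphi)-m_j(\operatorname{Re}\lambda,\varphi_0)|\le\tfrac12
\qquad\text{for}\quad|\operatorname{Im}\lambda|\le\delta,\quad\|\varphi-\varphi_0\|\le\delta .
$$

For these $\varphi$ we have $|m_1|,|m_4|\ge\frac12$ on the strip $|\operatorname{Im}\lambda|\le\delta$. Hence $m_1$ and $m_4$ have analytic logarithms there.

Let $\Gamma_n$ be the contours for $\varphi_0$ with this $\delta$. They lie in the discs $|\lambda-n\pi|\le\rho+3$. At $\varphi_0$ we have $|\operatorname{Im}k|\ge\delta$ on their horizontal sides and $|\cos k|\le\frac12$ on their vertical sides. So $|\sin k|\ge\delta$ on $\Gamma_n$. Put $c=\delta/2$. There is then a complex ball $U$ of radius $\varepsilon\le\delta$ around $\varphi_0$ such that

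$$
|1-\Delta^2/4|\ge c^2\qquad\text{on }\Gamma_n\times U,\quad n\in\mathbb Z .
$$

*The extension.* Since $2\cos$ is a covering over $\mathbb C\setminus\{\pm2\}$ and $U$ is convex, $k$ extends from $\Gamma_n\times\{\varphi_0\}$ to a continuous solution of $2\cos k=\Delta$ on $\Gamma_n\times U$. It is analytic, and $|\sin k|\ge c$. The right side of (3) thus defines an analytic function on $U$. This function is bounded by $C$, because $\partial_\lambda k=-\partial_\lambda\Delta/(2\sin k)$ and the length of $\Gamma_n$ are bounded, and constants integrate to zero.

It equals $I_n$ for real $\varphi$ close to $\varphi_0$. Indeed, along the segment from $\varphi_0$ to $\varphi$, the sign of $\operatorname{Im}k$ at a non-real $\lambda$ cannot change, by Lemma 2.1. So $k$ remains the quasi-momentum. And $\Gamma_n$ still encloses $G_n$ and no other gap, by the continuity of $\Delta$, $\kappa_{n-1}$ and $\kappa_n$.

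As $\varphi_0$ and $\rho$ are arbitrary, $I_n$ is real analytic on $L^2_r$. By the identity theorem the equality then holds on all of $U\cap L^2_r$, and the extensions to the various balls $U$ fit together on $U_{\rho,\varepsilon}$.

*The sum.* Fix $\varphi\in U$ and let $b_n=\max_{\Gamma_n}|m_2m_3|$. By Lemma 1.1(i) it suffices to show that $|I_n|\le Cb_n$. If $b_n\ge c^2$, this follows from $|I_n|\le C$.

So let $b_n<c^2$. The eigenvalue $\xi=e^{ik}$ of $M(1)$ satisfies

$$
(\xi-m_1)(\xi-m_4)=m_2m_3,\qquad(\xi-m_1)+(\xi-m_4)=2i\sin k . \tag{4}
$$

At each point of $\Gamma_n$, one of the two factors therefore has modulus at least $c$, and the other has modulus at most $b_n/c<c$. As $\Gamma_n$ is connected, the small factor is $\xi-m_j$ with the same $j\in\{1,4\}$ at all points. Hence

$$
|\xi/m_j-1|\le2b_n/c\le\tfrac12\qquad\text{on }\Gamma_n .
$$

With the principal logarithm, $ik=\operatorname{Log}(\xi/m_j)+\log m_j+\text{const}$ on $\Gamma_n$. Since $\log m_j$ is analytic inside $\Gamma_n$,

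$$
I_n=\frac1\pi\oint_{\Gamma_n}\operatorname{Log}\frac{\xi}{m_j}\,d\lambda . \tag{5}
$$

Thus $|I_n|\le Cb_n$.

*The quadratic term.* At $\varphi_0=0$ we have $\xi=m_4=e^{i\lambda}$, $m_1=e^{-i\lambda}$ and $m_2=m_3=0$. So (5) holds with $j=4$ for small $\varphi$. By (4),

$$
\operatorname{Log}\frac\xi{m_4}
=\operatorname{Log}\Big(1+\frac{m_2m_3}{m_4(\xi-m_1)}\Big)
=\frac{m_2m_3}{e^{2i\lambda}-1}+O(\|\varphi\|^3).
$$

Taking the residue at $n\pi$ gives $I_n=(m_2m_3)(n\pi)+O(\|\varphi\|^3)$, and Lemma 1.1(iii) applies. ∎

## 4. Isospectral Flows

Each action is uniformly analytic and phase invariant. By Lemma A.1 it has a global flow on $L^2_r$. We first put this flow in Lax form, by a computation of the kind found in [FT].

Fix $n$ and $\varphi\in L^2_r$. The Floquet matrix based at $t$ is $\mathcal M(t)=M(t)M(1)M(t)^{-1}$. For $\lambda$ near $\Gamma_n$ define $P(t,\lambda)$ by

$$
\mathcal M=\cos k+i\sin k\;P .
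$$

Then $P$ is traceless, $P^2=1$ by the Cayley–Hamilton theorem, $P(1)=P(0)$, and $P'=[A,P]$. For $\lambda\notin\Gamma_n$ put

$$
B(t)=\frac1{2\pi i}\oint_{\Gamma_n}P(t,\mu)\,d\mu,\qquad
V(t,\lambda)=-\frac1{4\pi}\oint_{\Gamma_n}\frac{P(t,\mu)}{\mu-\lambda}\,d\mu .
$$

**Lemma 4.1.** *One has $X_{I_n}=(iB_{12},iB_{21})$. The derivative of $M$ along this vector field is*

$$
\partial_sM(t)=V(t)M(t)-M(t)V(0),\qquad\lambda\notin\Gamma_n . \tag{6}
$$

*Proof.* By (2), $d\Delta(h)=\int_0^1\operatorname{tr}(\mathcal M\tilde h)\,dt$. Hence

$$
dk(h)=-\frac{d\Delta(h)}{2\sin k}=\frac12\int_0^1(P_{21}h_1-P_{12}h_2)\,dt .
$$

With (3) this gives $\partial_1I_n=-B_{21}$ and $\partial_2I_n=B_{12}$, which is the first claim. It says that $\partial_sA=-\frac12[R,B]$.

Since $A(\mu)-A(\lambda)=-i(\mu-\lambda)R$, we also have

$$
V'-[A(\lambda),V]=-\frac1{4\pi}\oint_{\Gamma_n}\frac{[A(\mu)-A(\lambda),P]}{\mu-\lambda}\,d\mu=-\frac12[R,B].
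$$

Therefore both sides of (6) solve $Z'=AZ+(\partial_sA)M$ with $Z(0)=0$. ∎

We integrate (6) by the factorization method for Lax equations [RS, S]. Because $P^2=1$, the factorization problem is trivial at time $2\pi$.

**Theorem 4.2.** *The flow of each action preserves $\Delta$ and is $2\pi$-periodic. In particular, $\{I_m,I_n\}=0$.*

*Proof.* As $V(1)=V(0)$, equation (6) gives $\partial_s\Delta=\operatorname{tr}[V(0),M(1)]=0$. So $\Delta$, and with it every action, is constant along a flow line $\varphi_s$ of $I_n$. We may thus use the same $k$ and $\Gamma_n$ for all $s$.

Let $V_+$ and $V_-$ be the restrictions of $V$ to the inside and the outside of $\Gamma_n$. By moving the contour slightly, both extend analytically across $\Gamma_n$, and the residue theorem gives $V_+-V_-=-\frac i2P$ on $\Gamma_n$. Define invertible matrices $g_\pm(s,t,\lambda)$ by

$$
\partial_sg_\pm=V_\pm(t,\lambda,\varphi_s)\,g_\pm,\qquad g_\pm|_{s=0}=1 .
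$$

They are analytic in $\lambda$ wherever $V_\pm$ are, and $g_-\to1$ as $\lambda\to\infty$. By (6),

$$
M(t,\varphi_s)=g_\pm(s,t)\,M(t,\varphi_0)\,g_\pm(s,0)^{-1}. \tag{7}
$$

Since $g_\pm(s,1)=g_\pm(s,0)$, this implies $P(\varphi_s)=g_\pm P(\varphi_0)g_\pm^{-1}$ on $\Gamma_n$. There we obtain

$$
\partial_s(g_-^{-1}g_+)=-\tfrac i2\,g_-^{-1}P(\varphi_s)\,g_+=-\tfrac i2\,P(\varphi_0)\,g_-^{-1}g_+ ,
$$

and consequently

$$
g_-^{-1}g_+=\cos\tfrac s2-i\sin\tfrac s2\;P(\varphi_0).
$$

At $s=2\pi$ we have $g_-=-g_+$ on $\Gamma_n$. So $g_-$ extends to an entire function of $\lambda$, and $g_-=1$ by Liouville's theorem. By (7), $\varphi_{2\pi}$ and $\varphi_0$ have the same fundamental solution. They therefore have the same $A=M'M^{-1}$, and are equal. ∎

# II. Birkhoff Coordinates

## 5. Overview

For a real sequence $\theta=(\theta_n)$ of finite support let $H_\theta=\sum_n\theta_nI_n$. The construction uses only four facts from chapter I.

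- **(a)** The family of all $H_\theta$ with $\sup_n|\theta_n|\le\pi$ is uniformly analytic.
- **(b)** $I_n=u_nv_n+O(\|\varphi\|^3)$.
- **(c)** The actions are invariant under the symmetries.
- **(d)** The actions commute, and their flows are $2\pi$-periodic.

We join the actions to their quadratic parts by scaling. Put

$$
I_n^r(\varphi)=r^{-2}I_n(r\varphi),\qquad0\le r\le1 .
$$

By (b) this is analytic in $(r,\varphi)$, with $I_n^0=u_nv_n$ and $I_n^1=I_n$. We have

$$
\partial_rI_n^r(\varphi)=r^{-3}F_n(r\varphi),\qquad
F_n(\varphi)=d_\varphi I_n(\varphi)-2I_n(\varphi)=O(\|\varphi\|^3). \tag{8}
$$

A Hamiltonian flow will undo this deformation as soon as one function $S$ solves all the equations $\{I_n,S\}=F_n$. We find $S$ in section 6 and use its flow in section 7.

## 6. Averaging

Let $\Phi_\theta$ be the time-one map of $H_\theta$. By (d) it is the composition, in any order, of the flows of the $I_n$ at the times $\theta_n$. It is canonical and preserves all actions. First we verify the two solvability conditions for our equations.

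**Lemma 6.1.** *One has $\{I_n,F_m\}=\{I_m,F_n\}$, and $F_n$ has mean zero along every orbit of $I_n$.*

*Proof.* We have $\{I_m^r,I_n^r\}(\varphi)=r^{-2}\{I_m,I_n\}(r\varphi)=0$. Differentiating at $r=1$ gives the first claim.

Let $\gamma(s)$ be the orbit of $I_n$ through $\varphi$, and set

$$
a(\varphi)=\int_0^{2\pi}d_\gamma I_n(\gamma)\,ds=\int_0^{2\pi}\omega(\partial_s\gamma,\gamma)\,ds .
$$

The derivative $\eta$ of $\gamma$ with respect to $\varphi$ in a direction $h$ is $2\pi$-periodic as well. Integrating by parts and using $I_n(\gamma(s))=I_n(\varphi)$, we get

$$
d_\varphi a(h)=2\int_0^{2\pi}\omega(\partial_s\gamma,\eta)\,ds
=2\int_0^{2\pi}d_\gamma I_n(\eta)\,ds=4\pi\,d_\varphi I_n(h).
$$

Both $a$ and $I_n$ vanish at the origin. So $a=4\pi I_n$, which is the second claim. ∎

**Proposition 6.2.** *There is a real valued, uniformly analytic function $S=O(\|\varphi\|^3)$ on $L^2_r$ with*

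$$
\{I_n,S\}=F_n,\qquad n\in\mathbb Z .
$$

*It is invariant under phase rotations and translations, and odd under the reversal.*

*Proof.* Let $F_\theta=\sum_n\theta_nF_n$ and

$$
S_\theta=\int_0^1F_\theta\circ\Phi_{s\theta}\,ds .
$$

By Lemma 6.1, $\{I_n,F_\theta\}=-\{F_n,H_\theta\}$. As $\Phi_{s\theta}$ is the flow of $H_\theta$, is canonical and preserves $I_n$,

$$
\{I_n,S_\theta\}=-\int_0^1\{F_n,H_\theta\}\circ\Phi_{s\theta}\,ds=F_n-F_n\circ\Phi_\theta .
$$

Let $\bar S_N$ be the mean of $S_\theta$ over the cube $(\theta_n)_{|n|\le N}\in[-\pi,\pi]^{2N+1}$, the other $\theta_n$ being zero. For $|n|\le N$, the mean of $F_n\circ\Phi_\theta$ over $\theta_n$ vanishes by Lemma 6.1. Hence

$$
\{I_n,\bar S_N\}=F_n,\qquad|n|\le N . \tag{9}
$$

By (a) and Cauchy's estimate, the $F_\theta$ with $\sup|\theta_n|\le\pi$ form a uniformly analytic family. By (a) and Lemma A.1, so do the $F_\theta\circ\Phi_{s\theta}$ with $0\le s\le1$, and hence the $\bar S_N$. Each $\bar S_N$ vanishes to third order at the origin, by (8) and $\Phi_{s\theta}(0)=0$. By the Schwarz lemma, for every $\rho$ there are thus $\varepsilon$ and $C$, independent of $N$, such that

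$$
|\bar S_N(\varphi)|\le C\|\varphi\|^3\qquad\text{on }U_{\rho,\varepsilon}. \tag{10}
$$

By Montel's theorem a subsequence converges pointwise, together with its directional derivatives, on the union of these sets over $\rho=1,2,\dots$. The limit $S$ is analytic. It satisfies (10), and (9) for all $n$.

Finally, let $T$ be a symmetry, with $T^*\omega=\pm\omega$. By (c), $F_\theta\circ T=F_\theta$ and $\Phi_\theta\circ T=T\circ\Phi_{\pm\theta}$. Hence $S_\theta\circ T=\pm S_{\pm\theta}$. As the cube is symmetric, $S\circ T=\pm S$. ∎

## 7. Global Diffeomorphism

**Theorem 7.1.** *There is a canonical, norm preserving diffeomorphism $\Psi$ of $L^2_r$ with*

$$
I_n\circ\Psi=u_nv_n,\qquad n\in\mathbb Z .
$$

*It commutes with all symmetries, $d_0\Psi$ is the identity, and $\Psi$ and $\Psi^{-1}$ are uniformly analytic.*

*Proof.* Let $S^r(\varphi)=r^{-3}S(r\varphi)$ for $0\le r\le1$. The sets $U_{\rho,\varepsilon}$ are convex and contain the origin. So by (10) this family is uniformly analytic, and it is analytic in $(r,\varphi)$ including $r=0$. It is also phase invariant.

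By Lemma A.1, the time-dependent Hamiltonian $-S^r$ generates canonical, norm preserving diffeomorphisms $\Psi_r$ of $L^2_r$, with $\Psi_0$ the identity. They and their inverses are uniformly analytic. By Proposition 6.2 and (8),

$$
\{I_n^r,S^r\}(\varphi)=r^{-3}\{I_n,S\}(r\varphi)=\partial_rI_n^r(\varphi).
$$

Therefore

$$
\frac d{dr}\,I_n^r\circ\Psi_r=\big(\partial_rI_n^r-\{I_n^r,S^r\}\big)\circ\Psi_r=0 ,
$$

and $\Psi=\Psi_1$ satisfies $I_n\circ\Psi=I_n^0=u_nv_n$.

The vector field of $S^r$ vanishes to second order at the origin, so $d_0\Psi$ is the identity. Under a symmetry, $S^r$ and $\omega$ are multiplied by the same sign. So this vector field, and hence $\Psi$, commutes with the symmetry. ∎

We now define

$$
\Omega=\mathcal F\circ\Psi^{-1}.
$$

*Proof of statements 1–3 of the Main Theorem.* Statement 1 is contained in Theorem 7.1. We have $\{u_m,v_n\}=i\delta_{mn}$ and $\{u_m,u_n\}=\{v_m,v_n\}=0$. So the components of $\mathcal F$ satisfy the relations in 2, and those of $\Omega$ do as well, since $\Psi$ is canonical.

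Next, $(x_n^2+y_n^2)/2=(u_nv_n)\circ\Psi^{-1}=I_n$. As $\Omega$ preserves the norm, $\sum_nI_n=\|\varphi\|^2/2=H_\tau$.

In these coordinates the flow of $I_n$ rotates the $n$-th plane and fixes the others. Finite compositions of such rotations have dense orbits in each torus $\{x_n^2+y_n^2=\text{const},\ n\in\mathbb Z\}$. By Theorem 4.2 and continuity, $\Delta\circ\Omega^{-1}$ is constant on each torus. Conversely, $\Delta$ determines the actions. This proves 3. ∎

## 8. Normal Form

It remains to restrict $\Omega$ to the Sobolev spaces and to transform the Hamiltonian. The first point follows from translation invariance, with no further spectral estimates.

*Proof of statement 4.* A potential lies in $H^m_r$ if and only if $s\mapsto\varphi(\cdot+s)$ is a $C^m$ curve in $L^2_r$. Since $\Psi$ is smooth and commutes with translations, it maps $H^m_r$ into itself.

Differentiate $\Psi(\varphi)(\cdot+s)=\Psi(\varphi(\cdot+s))$ at $s=0$. For $1\le j\le m$ this expresses $\partial_t^j\Psi(\varphi)$ as a finite sum of terms

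$$
d^l_\varphi\Psi(\partial_t^{j_1}\varphi,\dots,\partial_t^{j_l}\varphi),\qquad j_1+\dots+j_l=j .
$$

Each term is analytic from $H^m_r$ to $L^2_r$. So $\Psi$ is analytic from $H^m_r$ to itself. The same argument applies to $\Psi^{-1}$, and $\mathcal F\colon H^m_r\to h^m_r$ is a linear isomorphism. ∎

*Proof of statement 5.* By 4, the flow of $I_n$ is a smooth flow on $H^1_r$. Write $P(t,\mu)=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$. Then $P'=[A,P]$ reads

$$
a'=i(\varphi_2b+\varphi_1c),\qquad b'=-2i(\mu b+\varphi_1a),\qquad c'=2i(\mu c-\varphi_2a).
$$

By Lemma 4.1,

$$
dH_{\rm NLS}(X_{I_n})=\frac1{2\pi}\oint_{\Gamma_n}\int_0^1
\big(\varphi_2'b'+\varphi_1'c'+2\varphi_1\varphi_2(\varphi_2b+\varphi_1c)\big)\,dt\,d\mu .
$$

The integrand is the $t$-derivative of the periodic function $2i\mu(\varphi_1c-\varphi_2b-2\mu a)-2i\varphi_1\varphi_2a$, so the integral vanishes. Thus $H_{\rm NLS}\circ\Omega^{-1}$ is real analytic on $h^1_r$ and invariant under the rotation of each plane. By density it depends only on the actions, and by Lemma A.2 it is analytic in them. ∎

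This completes the proof of the Main Theorem. We add that $\Omega$ does not depend on the subsequence chosen in section 6.

**Proposition 8.1.** *$\Omega$ is the only real analytic diffeomorphism $L^2_r\to\ell^2_r$ that satisfies the canonical relations, has the actions $I_n$ and the differential $\mathcal F$ at the origin, and maps $\Lambda=\{\varphi=\varphi^\sharp\}$ into $\{y=0\}$.*

*Proof.* The reversal interchanges $u_n$ and $v_n$ and commutes with $\Psi$. So $\Omega$ maps $\Lambda$ onto $\{y=0\}$.

Let $\tilde\Omega$ be another such map. On the linear space $\Lambda$ we have $\tilde x_n^2=2I_n=x_n^2$. By analyticity $\tilde x_n=\pm x_n$ there with a fixed sign, and the differential at the origin shows that the sign is $+$. Thus $\tilde\Omega=\Omega$ on $\Lambda$.

Both maps turn each $\Phi_\theta$ into the same rotation. So they agree on $\bigcup_\theta\Phi_\theta(\Lambda)$, which is dense in $L^2_r$. ∎

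*Remark.* The map constructed in [GKP] has these properties, so it is our $\Omega$. Only the last property is not stated there. On $\Lambda$ one has $m_2+m_3=0$ by the proof of Lemma 1.2. The Dirichlet eigenvalues, at which $\Delta^2-4=(m_2+m_3)^2$, are then all endpoints of gaps, and the Abel sums are multiples of $\pi$. This comparison is the only place where results of [GKP] enter, and the Main Theorem does not depend on it.

# Appendix

## A. Analyticity

We use the following standard facts about maps between complex Banach spaces; see [Mu].

- A locally bounded map that is analytic on every complex line is analytic. Its derivatives obey Cauchy's estimates.
- An analytic map on a connected open set that meets the real subspace is determined by its values at real points.
- (Montel) A locally uniformly bounded sequence of analytic functions on an open subset of a separable space has a subsequence converging pointwise, with its directional derivatives, to an analytic function.

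The last fact follows from Cauchy's estimate, a diagonal argument on a countable dense set, and Cauchy's formula on lines. We also use that the solutions of an analytic differential equation depend analytically on initial values and parameters.

**Lemma A.1.** *Let $H_s$, $0\le s\le1$, be a uniformly analytic family of real valued, phase invariant functions on $L^2_r$, analytic in $(s,\varphi)$. Its flow exists for $0\le s\le1$ and consists of canonical, norm preserving diffeomorphisms of $L^2_r$.*

*If $|H_s|\le C$ on $U_{\rho,\varepsilon}$, then there is $K=K(C,\varepsilon)$ such that the flow maps and their inverses extend to analytic maps*

$$
U_{\rho,\,e^{-K}\sigma}\to U_{\rho,\sigma},\qquad0<\sigma\le\varepsilon/4 .
$$

*Proof.* By Cauchy's estimate, $X_{H_s}$ is bounded and Lipschitz on the convex set $U_{\rho,\varepsilon/2}$, with a constant $K(C,\varepsilon)$. It is tangent to $L^2_r$, as $H_s$ is real. Phase invariance means that $\{H_s,H_\tau\}=0$. So real solutions keep their norm, and hence exist on all of $[0,1]$, forwards and backwards.

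By Gronwall's inequality, a complex solution starting within $e^{-K}\sigma$ of a real solution of norm at most $\rho$ stays within $\sigma$ of it. It therefore exists on $[0,1]$ too.

Finally, two solutions $h,g$ of the linearized equation satisfy $\partial_s\omega(h,g)=d^2H_s(h,g)-d^2H_s(g,h)=0$. So the flow is canonical. ∎

The last lemma is needed only for statement 5. It is well known; compare the remarks after the main theorem of [KP].

**Lemma A.2.** *Let $w_n>0$, and let $f$ be real analytic on the space of real sequences with $\sum w_nx_n^2<\infty$. Suppose that $f(x)$ depends only on $J=(x_n^2)$. Then, near each such $J$, it extends to an analytic function of $J$ with respect to the norm $\sum w_n|J_n|$.*

*Proof.* Let $f$ be analytic and bounded on a complex ball $D$ of radius $\varepsilon$ around a real point $x^0$. For every change of signs $\sigma$ we have $f\circ\sigma=f$ on $D\cap\sigma D$ by the identity theorem. So $F((x_n^2))=f(x)$ is well defined for $x\in D$.

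For complex numbers one has $\min_\pm|a\pm b|^2\le|a^2-b^2|$. Hence $F$ is defined, bounded and continuous on the ball of radius $\varepsilon^2$ around $((x_n^0)^2)$. It is analytic in each single variable $J_n$ away from $0$, and by continuity also at $0$. It is thus analytic in any finite set of variables. By truncating the direction and bounded convergence, it is analytic on every complex line. ∎
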